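\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\def\Sym{\mathrm{Sym}}
\def\lr{\rightarrow}

\begin{document}

\title[Obstructed rational curves]{Obstructed rational curves in the prime Fano threefold of degree $22$}
\author{Claude}
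\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general prime Fano threefold of degree $22$. Its Hilbert schemes of rational curves of low degree are smooth, and a dimension count predicts that no smooth rational curve in $X$ is obstructed. We prove that this prediction is false. In every large even degree, the Hilbert scheme of smooth rational curves in $X$ is singular along a locus of codimension $65$. For very general $X$, the curves giving singular points are Zariski dense in $X$. They come from rational curves on a K3 surface attached to the conics of $X$, which we construct near the Mukai-Umemura variety.
\end{abstract}

\maketitle

\section{Motivation and results}
All varieties are defined over $\CC$.

\subsection{Motivation}
Let $X$ be a smooth Fano threefold whose Picard group is generated by $H=-K_X$, with $H^3=22$. Such threefolds have six moduli. Let $\bH_d(X)$ be the Hilbert scheme of curves in $X$ with Hilbert polynomial $dm+1$. One has $\bH_2(X)\cong\PP^2$ and $\bH_3(X)\cong\PP^3$ (\cite{KS04}). Chung, Kim and Kim proved that $\bH_4(X)$ is smooth even for the most special member, the Mukai-Umemura (MU) variety (\cite{CKK24, MU83}). For general $X$, Chung and Lee described the Hilbert schemes of rational curves of degrees $4$, $5$ and $6$, and these are smooth too (\cite{CL26}).

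It is natural to ask how much of this smoothness survives in higher degree. Curves with embedded points eventually appear in $\bH_d(X)$, so the question should be asked for the open subscheme $\bR_d(X)\subset\bH_d(X)$ of \emph{smooth} rational curves. Here there is a good reason to expect smoothness in all degrees, when $X$ is very general. The normal bundle of $[C]\in\bR_d(X)$ has degree $d-2$, and the least special splitting type with $\rH^1\neq0$ is
\begin{equation}\label{type}
N_{C/X}\cong\cO_{\PP^1}(-2)\oplus\cO_{\PP^1}(d).
\end{equation}
This type has expected codimension $d+1$ in a space of expected dimension $d$. For a generic almost complex structure, embedded spheres are indeed unobstructed (\cite[Chapter 3]{MS12}). For the quintic threefold, the same count leads to the conjecture of Clemens (\cite{Cle87}).

One may also hope for the weaker statement that all obstructed curves lie in one proper closed subset of $X$. This is true for $\PP^3$, the quadric, the quintic del Pezzo threefold and the MU-variety, because their tangent bundles are generated by global sections on an open orbit.

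\subsection{Results}
We show that both statements fail.

\begin{theorem}[Proposition \ref{mainpr}]\label{mainthm}
Let $X$ be a prime Fano threefold of degree $22$.
\begin{enumerate}
\item Assume that $X$ is general. For every sufficiently large even $d$, there is a $d$-dimensional irreducible component of $\bR_d(X)$ containing a subvariety $\bW$ of dimension $d-65$ such that every $[C]\in\bW$ satisfies \eqref{type} and is a singular point of $\bR_d(X)$.
\item Assume that $X$ is very general. Then the smooth rational curves which satisfy \eqref{type} and are singular points of the Hilbert scheme have Zariski dense union in $X$.
\end{enumerate}
\end{theorem}

The cause is a K3 surface. The reducible conics of $X$ form a sextic $\Delta\subset\bH_2(X)=\PP^2$. Let $S$ be the double plane branched along $\Delta$. Rational curves on $S$ have expected dimension $-1$, but they exist and deform with $S$. Each of them parameterizes a family of conics, which sweeps out a surface in $X$. On suitable curves in this surface, the holomorphic $2$-form of $S$ gives a surjection $N_{C/X}\lr\cO(-2)$. Most of the work goes into making these curves smooth.

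\subsection{Comments on Theorem \ref{mainthm}}
The closest earlier results concern general members of families of curves. By Lehmann and Tanimoto (\cite{LT19}, see also \cite{BLRT22}), a Fano manifold has a proper closed subset such that every component of the space of rational curves not confined to it generically parameterizes free curves. Shen proved that a general very free rational curve in $X$ has balanced normal bundle (\cite{She12}). Also, all rational curves through a very general point are free (\cite[II.3.11]{Kol96}). Part (2) shows that discarding a closed subset of $X$ cannot turn generic smoothness into smoothness. Obstructed curves of higher genus in prime Fano threefolds were constructed by Nasu (\cite{Nas19}).

The method of deforming reducible curves from a special K3 surface is due to Mori and Mukai (\cite{MM83}). It was developed in \cite{BHT11, LL12}, and chains with repeated components appear in \cite{LL12}. We have to apply it within a six-dimensional family of K3 surfaces, and to control the position of the resulting curves.

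We do not decide whether $\bR_d(X)$ is singular for odd $d$, and we do not find the first degree in which it is singular.

\subsection{Outline of the paper}
Section \ref{prelim} describes the conics of $X$ and the deformation of chains on a K3 surface. Section \ref{transfer} produces obstructed curves in $X$ from rational curves in good position on $S$. Section \ref{construct} constructs the latter, starting from the octahedral deformation of the MU-variety.

\subsection*{Notations and conventions}
\begin{itemize}
\item We write $\PP^2$ for the space of lines in $V=\CC^3$. The class of a line and its pullbacks are denoted by $h$.
\item For $x,y\in V$, we put $x\cdot y=\sum x_iy_i$ and $X_i=x_i^2$.
\item \emph{General} (resp. \emph{very general}) means outside one (resp. countably many) proper Zariski closed subsets of the parameter space.
\end{itemize}

\section{Preliminary}\label{prelim}

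\subsection{Two covariants of a plane quartic}
We regard a quartic $F\in\Sym^4V$ as a linear form on $\rH^0(\cO_{\PP^2}(4))$. Its \emph{catalecticant} is the bilinear form $(g,g')\mapsto F(gg')$ on $\rH^0(\cO_{\PP^2}(2))$, which we always assume to be nondegenerate. For $x\in V$, let $q_x$ be the quadratic form such that $F(q_xg)=g(x)$ for all quadratic forms $g$. Then
\[
\Phi(x,y):=q_x(y)=F(q_xq_y)
\]
is symmetric of bidegree $(2,2)$. Define a sextic and a quartic by
\[
\Delta=\{\det q_x=0\},\qquad \Xi=\{\Phi(x,x)=0\}.
\]

Call $F$ \emph{diagonal} if it vanishes on all monomials other than the $X_iX_j$. Put $m_{ij}=F(X_iX_j)$ and $P=(m_{ij})^{-1}$. Then
\begin{equation}\label{diag}
\Phi(x,y)=\sum_{i,j}P_{ij}\,x_i^2y_j^2+\sum_{i<j}\frac{x_ix_jy_iy_j}{m_{ij}}.
\end{equation}
Let $F_\tau$ be the diagonal quartic with $m_{ii}=1$ and $m_{ij}=\tau$ for $i\neq j$. As a polynomial it is $\sum u_i^4+6\tau\sum_{i<j}u_i^2u_j^2$. At $\tau=1/3$ it is the double conic, which corresponds to the MU-variety (\cite{Muk92}). Up to a nonzero factor, the form $\Phi$ of $F_\tau$ is
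\begin{equation}\label{octa}
\Phi(x,y)=c\,(x\cdot y)^2-(x\cdot x)(y\cdot y)+\varepsilon\sum_i x_i^2y_i^2,
\end{equation}
where
\[
c=\frac{(1-\tau)(1+2\tau)}{2\tau^2},\qquad \varepsilon=\frac{(3\tau-1)(1+2\tau)}{2\tau^2}.
\]

\begin{lemma}\label{smoothcov}
The curves $\Delta$ and $\Xi$ of $F_\tau$ are smooth for all but finitely many $\tau$. Hence they are smooth for general $F$.
\end{lemma}
\begin{proof}
When $c=1$, the curve $\Xi$ is the Fermat quartic. For $\tau=(-1+\sqrt{-7})/4$, $F_\tau$ is the Klein quartic, so $\det q_x$ is a sextic invariant of the Klein group. It is nonzero, since by \eqref{octa} its coefficient of $x_1^6$ is $c+\varepsilon-1=(1+\tau)/\tau$. The Klein group has a unique invariant sextic, and this sextic is smooth (see \cite[Section 1]{Elk99} for the models and invariants of the Klein quartic).
\end{proof}

\begin{notation}
Let $T\subset\Sym^4V$ be the open set where $\Delta$ and $\Xi$ are smooth. For $F\in T$, let $S=S_F$ be the K3 surface $\{x_0^2=\det q_x\}$, and let $p:S\lr\PP^2$ be the double cover.
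\end{notation}

\subsection{Conics in $X$}
A subscheme $Z\subset\PP^2$ is \emph{apolar} to $F$ if $F$ vanishes on $\rH^0(I_Z(4))$.

\begin{proposition}[\cite{Muk92, Muk04, Sch01, KS04}]\label{vsp}
For general $F$, the length six subschemes apolar to $F$ form a smooth prime Fano threefold $X\subset\mathrm{Hilb}^6(\PP^2)$ of degree $22$, whose general point is a reduced subscheme. A general prime Fano threefold of degree $22$ arises in this way. Let
\[
X\stackrel{e}{\longleftarrow}U\stackrel{\pi}{\longrightarrow}\PP^2
\]
be the universal subscheme. Then $\pi$ is the universal conic over $\bH_2(X)\cong\PP^2$.
\end{proposition}

Thus $e$ is finite and flat of degree six. Write $\Gamma_x=e(\pi^{-1}(x))$ for the conic of all $Z$ containing $x$. We include a proof of the following properties.

\begin{lemma}\label{conics}
Let $F$ be general.
\begin{enumerate}
\item If $x\neq y$ and $\Phi(x,y)\neq0$, then $\Gamma_x\cap\Gamma_y=\emptyset$.
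\item We have $K_U=-H+4h$, and the ramification divisor of $e$ is $\pi^*\Xi$.
\item The discriminant of the conic bundle $\pi$ is $\Delta$. In particular, $U$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
No conic contains a scheme $Z\in X$, since its equation would lie in the kernel of the catalecticant. So $\rH^0(\cO_{\PP^2}(2))\cong\rH^0(\cO_Z(2))$, and $F$ is a linear form on $\rH^0(\cO_Z(4))$. Suppose that $Z=\{x\}\sqcup Z'$ with $x$ a reduced point, and write $F=\lambda\,\mathrm{ev}_x+F'$ accordingly. The quadratic form which vanishes on $Z'$ and takes the value $1/\lambda$ at $x$ has the defining property of $q_x$. Hence
\begin{equation}\label{split}
Z'\subset\{q_x=0\},\qquad \Phi(x,x)=1/\lambda.
\end{equation}

(1) By \eqref{split}, $\Phi$ vanishes on pairs of distinct points of a reduced $Z$. By flatness, two distinct points of an arbitrary $Z$ are a limit of such pairs.

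(2) The linear form $F:e_*\cO_U(4h)\lr\cO_X$ induces a perfect pairing on $e_*\cO_U(2h)$. By duality for $e$, this gives $\omega_{U/X}\cong\cO_U(4h)$. The ramification divisor is the zero scheme of the section $j$ corresponding to the trace, that is, satisfying $F(jg)=\mathrm{tr}(g)$. By \eqref{split}, $j=\Phi(x,x)$.

(3) We have $e_*h=mH$ with $m\geq1$, and the relative canonical class of $\pi$ is $-H+7h$. The discriminant has degree
\[
-(-H+7h)^2h=28-22m.
\]
This is nonnegative. So $m=1$ and the degree is six.

Let $x\notin\Delta\cup\Xi$. By (2), every $Z\in\Gamma_x$ has the form $\{x\}\sqcup Z'$. By \eqref{split}, $F'$ is independent of $Z$, and it is a linear form on the octics of the smooth conic $\{q_x=0\}\cong\PP^1$. The catalecticant of $F'$ has rank five, so it is a perfect pairing on $\rH^0(\cO_{\PP^1}(4))$. Consequently the map $\rH^0(\cO_{\PP^1}(5))\lr\rH^0(\cO_{\PP^1}(3))^*$ defined by $F'$ is surjective. Its kernel is a pencil containing the equation of $Z'$. Thus $Z\mapsto Z'$ maps $\Gamma_x$ injectively to $\PP^1$, and $\Gamma_x$ is a smooth conic or a double line.

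Double lines cannot occur over a curve $\{t=0\}$ not contained in $\Xi$. Indeed, over its general point $U$ would have an equation $z_0^2+t\,g(z_1,z_2)=0$ and would be singular, whereas $e$ is \'etale there. So the discriminant is $i\Delta+j\Xi$ with $6i+4j=6$, and it equals $\Delta$.
\end{proof}

\subsection{Chains of rational curves on a K3 surface}
Let $(S_0,h)$ be a polarized K3 surface, and let $M$ be the smooth $19$-dimensional base of its universal deformation. Choose a nonzero holomorphic $2$-form $\omega$ on the fibers. Each class in $\rH_2(S_0,\ZZ)$ then has a \emph{period}, which is a holomorphic function on $M$.

Let $A=A_1\cup\cdots\cup A_m$ be a chain of copies of $\PP^1$. Let $\phi:A\lr S_0$ be an unramified morphism which embeds each component and whose class is a multiple of $h$. Let $o_a$ be the image of the node $A_a\cap A_{a+1}$, and let $r_a$ be the period of $\phi_*[A_1+\cdots+A_a]$. Thus $r_0=r_m=0$.

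\begin{lemma}[{cf. \cite{MM83}, \cite[Chapter 13]{Huy16}}]\label{chain}
\leavevmode
\begin{enumerate}
\item The stable map $\phi$ extends uniquely over the germ $M$.
\item Suppose that $A_a$ and $A_b$ have the same image $E$, and let $\theta\in T_0M$. The difference of their first order displacements in the direction $\theta$ is a meromorphic section of $N_{E/S_0}\cong\omega_E$ with at most simple poles. Up to a fixed nonzero factor, its residues are given by $\mathrm{Res}_a-\mathrm{Res}_b$, where
\[
\mathrm{Res}_a=dr_a(\theta)\,[o_a]-dr_{a-1}(\theta)\,[o_{a-1}].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The normal bundle of $\phi$ is $\omega_A$, which has $h^0=0$ and $h^1=1$. So the germ of the relative space of stable maps embeds in the $20$-dimensional deformation space of $S_0$, and has dimension at least $19$. It lies in $M$, hence it equals $M$.

(2) The local first order lifts of $E$ form a torsor under $\omega_E$. Its class in $\rH^1(\omega_E)=\CC$ is a fixed nonzero multiple of the derivative of the period of $E$ (\cite{Blo72}). The displacement of $A_a$ is a section of this torsor away from the nodes.

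At a node, take coordinates in which the branches are the axes and $\omega=dx\wedge dy$ at the origin. The deformed curve is $xy=\epsilon\,g(x,y)$ with $\epsilon^2=0$. So the displacements of the two branches have at most simple poles, with opposite residues $\mp g(0,0)$. On each component, the sum of the residues computes the class of the torsor. Induction along the chain gives the formula.
\end{proof}

\section{From the K3 surface to obstructed curves in $X$}\label{transfer}

\subsection{Admissible curves}
\begin{definition}\label{adm}
Let $F\in T$. Let $\widetilde\nu:\PP^1\lr S$ be an immersion whose class is a multiple of $h$, and put $\nu=p\circ\widetilde\nu$. We call $\widetilde\nu$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] We have $\nu^*\Delta=2D_1$ and $\nu^*\Xi=D_2$, where the divisor $D_1+D_2$ is reduced.
\item[(A2)] For distinct $b,b'\in D_1+D_2$, we have $\nu(b)\neq\nu(b')$ and $\Phi(\nu(b),\nu(b'))\neq0$.
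\end{enumerate}
Its \emph{degree} is the even number $k=\deg\nu^*h$.
\end{definition}

Condition (A1) says that $\widetilde\nu$ is transverse to the reduced curve $p^{-1}(\Delta\cup\Xi)$. The two conditions imply that $\nu$ is birational onto its image.

\begin{proposition}\label{transferpr}
Let $F$ be general, and suppose that $S$ has an admissible curve of degree $k$. Then $X$ contains an irreducible surface $Y$ of degree $22k$ with the following property. For every sufficiently large even $d$, there is an irreducible subvariety $\bW\subset\bR_d(X)$ of dimension $d-11k+1$ such that
\begin{enumerate}
\item the curves of $\bW$ sweep out a dense subset of $Y$,
\item they satisfy \eqref{type}, and
\item $\bW$ lies in a $d$-dimensional component of $\bR_d(X)$ and consists of singular points of $\bR_d(X)$.
\end{enumerate}
\end{proposition}

\subsection{A $\PP^1$-fibration over $S$}
Near a point of $\Delta$, choose analytic coordinates $(u,w)$ such that $U$ is $z_1z_2=uz_0^2$ and $S$ is $s^2=u$. On $S$, perform the elementary modification of the quadratic bundle along its radical, that is, put $z_0'=sz_0$. This gives a conic bundle $\cP\lr S$ with smooth fibers $z_1z_2=z_0'^2$. The natural rational map $\cP\dashrightarrow U$ is
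\begin{equation}\label{modif}
[z_0':z_1:z_2]\longmapsto[z_0':sz_1:sz_2].
\end{equation}
On a fiber over $\{s=0\}$, it is undefined at the two points $z_0'=0$, and it sends all other points to the node of the corresponding conic.

\begin{lemma}\label{parity}
If $\widetilde\nu$ is admissible, every section of $\widetilde\nu^*\cP$ has even self-intersection.
\end{lemma}
\begin{proof}
For a $\PP^1$-fibration over a curve, the self-intersection of a section modulo two is the Stiefel-Whitney number $w_2$. So it suffices to show that $w_2(\cP)\cdot h=0$. Let $L\subset\PP^2$ be a general line and let $\sigma$ be a section of $\pi^{-1}(L)\lr L$. It avoids the nodes of the six singular fibers. Since $z_0'=sz_0$, the induced section of $\cP$ over $p^{-1}(L)$ has self-intersection $2\sigma^2+6$, which is even.
\end{proof}

\subsection{Proof of Proposition \ref{transferpr}}
Let $\FF=\widetilde\nu^*\cP$. This is a Hirzebruch surface, and we write $\mathsf f$ for its fiber class. Blow up the two points $z_0'=0$ in each fiber over $D_1$. The result $\widetilde\FF$ is the minimal resolution of $U\times_{\PP^2}\PP^1$, which has an ordinary double point over each point of $D_1$. So we have a morphism $g:\widetilde\FF\lr X$, and Lemma \ref{conics} gives
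\begin{equation}\label{canon}
K_{\widetilde\FF}=-g^*H+(7k-2)\,\mathsf f.
\end{equation}
Let $Y=g(\widetilde\FF)$. We call the fibers over $D_1+D_2$ \emph{special}.

\smallskip
\emph{Step 1: The curves.}
Let $b\in D_2$ and $\Gamma=\Gamma_{\nu(b)}$. This conic is smooth, $\deg N_{\Gamma/X}=0$, and $\rH^0(N_{\Gamma/X})=T_{\nu(b)}\PP^2$. Since $e$ is ramified along the conic, $N_{\Gamma/X}$ is not trivial. Hence it is $\cO(1)\oplus\cO(-1)$. The section given by the tangent vector $\nu'(b)$ therefore vanishes at one point $y_b$. Equivalently,
\begin{equation}\label{pinch}
d\pi(\ker de_{y_b})=\CC\,\nu'(b).
\end{equation}
Regard the $4k$ points $y_b$ as points of $\FF$.

By Lemma \ref{parity}, $\FF$ has a class of sections of self-intersection $N$ for each large even $N$. Let $\sigma$ be a general section of this class through all the $y_b$. It moves in a linear system of dimension $N+1-4k$. For large $N$, it meets the fibers over $D_1$ in general points and has a general tangent direction at each $y_b$. Moreover, two points in distinct non-special fibers impose independent conditions on the system.

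Let $f=g\circ\sigma:\PP^1\lr X$. By \eqref{canon} and adjunction, $f$ has degree $d=N+7k$. So every large even $d$ occurs, and the linear system has dimension $d-11k+1$.

\smallskip
\emph{Step 2: The map $f$ is an embedding.}
Along a non-special fiber, $\nu$ is an immersion and $e$ is \'etale, so $g$ is an immersion. At $b\in D_1$, the function $s$ is a local parameter on $\PP^1$. By \eqref{modif}, in the chart $z_0=1$ of $U$ our curve is
\begin{equation}\label{node}
z_1=s\gamma,\qquad z_2=s/\gamma
\end{equation}
for a unit $\gamma$. It is immersed in $U$, and $e$ is \'etale there. At $b\in D_2$, the kernel of $de$ is a line and the direction of $\sigma$ is general. Hence $f$ is an immersion.

For $b\in D_1+D_2$, the point $f(b)\in\Gamma_{\nu(b)}$ does not depend on $\sigma$. These points are distinct by (A2) and Lemma \ref{conics} (1). As $e$ is finite, they have finitely many preimages in the non-special fibers, and $\sigma$ avoids those preimages.

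Finally, consider the pairs of points in distinct non-special fibers, over $b$ and $b'$, which have the same image in $X$. The equality $\nu(b)=\nu(b')$ holds for finitely many $(b,b')$. In all other cases the two conics are smooth and distinct, and $\Phi(\nu(b),\nu(b'))=0$. By (A2), this equation defines a proper subset of $\PP^1\times\PP^1$. So the pairs in question form a set of dimension at most one, and a general $\sigma$ contains none of them. Thus $f$ is an embedding.

The same argument shows that $g:\widetilde\FF\lr Y$ is birational. Hence $Y$ has class $e_*(kh)=kH$ and degree $22k$. The curves $C=f(\PP^1)$ form a variety $\bW$ of dimension $d-11k+1$ satisfying (1).

\smallskip
\emph{Step 3: The normal bundle.}
Let $\omega$ be a nonzero holomorphic $2$-form on $S$. Then
\[
\xi=\omega(d\widetilde\nu,-)\in\rH^0(\widetilde\nu^*\Omega_S\otimes\Omega_{\PP^1})
\]
vanishes nowhere and annihilates the tangent direction of $\widetilde\nu$. Away from $D_1+D_2$, the maps $p$ and $e$ are \'etale, so $\pi^*\xi$ is a nowhere vanishing section of $f^*\Omega_X\otimes\Omega_{\PP^1}$ there. We claim that it extends over $D_1+D_2$ without zeros.

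Let $b\in D_1$. We have local coordinates $(s,w)$ on $S$, and $(z_1,z_2,w)$ on $U$ and hence on $X$. Up to a unit, $\xi=s'\,dw-w'\,ds$, where a prime denotes the derivative along $\PP^1$. Since $ds=du/2s$ and $u=z_1z_2$, equation \eqref{node} gives
\[
\pi^*\xi=s'\,dw-\frac{w'}{2}\left(\gamma^{-1}dz_1+\gamma\,dz_2\right).
\]
This is regular at $b$. It is nonzero there because $s'(b)\neq0$.

Let $b\in D_2$. Here $\pi^*\xi$ is a regular and nonzero section of $\sigma^*\Omega_U\otimes\Omega_{\PP^1}$. By Lemma \ref{conics} (2) and (A1), the determinant of $f^*\Omega_X\lr\sigma^*\Omega_U$ has a simple zero at $b$. So the image consists of the sections whose value at $b$ annihilates $\ker de$. By \eqref{pinch}, $\pi^*\xi$ is such a section. This proves the claim.

Since $\pi^*\xi$ annihilates $T_C$, it defines a surjection $N_{C/X}\lr\cO(-2)$. The kernel is $\cO(d)$, and the extension splits. This proves (2). In particular, the tangent space of $\bR_d(X)$ at $[C]$ has dimension $d+1$.

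\smallskip
\emph{Step 4: The Hilbert scheme is singular.}
Let $\bR$ be an irreducible component of $\bR_d(X)$ containing $\bW$. Then $\dim\bR\geq\chi(N_{C/X})=d$. Suppose that the curves of $\bR$ do not sweep out a dense subset of $X$. Then they sweep out a dense subset of $Y$. The strict transform $C'\subset\widetilde\FF$ of a general member is a free rational curve, so \eqref{canon} gives
\[
\dim\bR\leq-K_{\widetilde\FF}\cdot C'-1\leq d-1,
\]
a contradiction. Therefore a general member of $\bR$ is free in $X$, and $\dim\bR=d$. The tangent space has dimension $d+1$ at each point of $\bW$, so these points are singular. \qed

\section{Admissible curves near the MU-variety}\label{construct}

\subsection{Three conics}
Take $F=F_\tau$ with $\tau\neq1/3$ close to $1/3$, and use the normalization \eqref{octa}. Then $c$ is close to $5$ and $\varepsilon\neq0$ is small. Put $a=c+\varepsilon-1$. The matrix of $q_x$ has diagonal entries $aX_i-X_j-X_l$, where $\{i,j,l\}=\{1,2,3\}$, and off-diagonal entries $cx_ix_j$. Hence
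\[
\det q_x\big|_{x_3=0}=a\,(X_1+X_2)\left(X_1^2+(\mu+\mu^{-1})X_1X_2+X_2^2\right),
\]
where $\mu+\mu^{-1}=(c^2-a^2-1)/a$. Write $\mu=1+\eta$. Then $\eta^2/\mu=-\varepsilon(2c+\varepsilon)/a$. So $\eta\neq0$ is small, and
\begin{equation}\label{expand}
\varepsilon=-\tfrac25\eta^2+O(\eta^3),\qquad c=5+O(\eta^2).
\end{equation}
Define three smooth conics by
\[
B_i=x\cdot x+\eta X_i\qquad(i=1,2,3).
\]
Both $\det q_x$ and $(a/\mu)B_1B_2B_3$ are symmetric cubics in the $X_i$, and they agree on $X_3=0$. Therefore
\begin{equation}\label{threeconics}
\det q_x=\frac a\mu\,B_1B_2B_3+\kappa^2(x_1x_2x_3)^2
\end{equation}
for a constant $\kappa$, which is nonzero when $\Delta$ is smooth.

\begin{lemma}\label{points}
For all small $\eta\neq0$, the following hold.
\begin{enumerate}
\item Each $B_i$ is simply tangent to $\Delta$ at six points and meets $\Xi$ transversally at eight points. These $42$ points are distinct.
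\item The form $\Phi$ is nonzero on every pair of distinct points among them.
\item Let $z$ be one of the $24$ points on $\Xi$. For every quartic $F$ near $F_\tau$, its form $\Phi$ is nonzero on every pair of distinct points of its curve $\Xi$ near $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{threeconics}, the tangency points are the $18$ points where the conics meet the coordinate lines. As $\eta\to0$, they converge in groups of three to the six points $\{x\cdot x=x_1x_2x_3=0\}$. Up to symmetry, such a group is
\[
z_j=(1,\sqrt{-1}\,\mu^{j/2},0),\qquad j=-1,0,1.
\]
From \eqref{octa} and \eqref{expand},
\[
\Phi(z_j,z_l)=\left(\tfrac54(j+l)^2-jl-\tfrac45\right)\eta^2+O(\eta^3).
\]
The coefficient of $\eta^2$ is nonzero for all integers $j$ and $l$.

On $B_3$ we have $\Phi(x,x)=(c-1)\eta^2X_3^2+\varepsilon\sum X_i^2$. So $B_3\cap\Xi$ converges to the scheme
\[
X_1+X_2+X_3=0,\qquad X_1^2+X_2^2+X_3^2=10X_3^2.
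\]
It consists of the eight distinct points with $X_3=1$ and $\{X_1,X_2\}=\{(-1\pm\sqrt{17})/2\}$. Permuting the indices gives $24$ distinct limit points, none of which lies on a coordinate line. This proves (1).

At $\eta=0$, the restriction of $\Phi$ to the conic $\{x\cdot x=0\}$ is $5(x\cdot y)^2$, which is nonzero for distinct $x$ and $y$. This proves (2) for pairs with distinct limits. The other pairs were treated above.

For (3), let $z\in B_3$. Parameterize $\Xi$ near $z$ by $x(t)$ with $x_3=1$ and $x(0)=z$, where $v=x'(0)$ has Hermitian length one. The function $G(t,t')=\Phi(x(t),x(t'))$ is symmetric and vanishes on the diagonal, so it is divisible by $(t-t')^2$. The same holds for nearby $F$. It is therefore enough to show that
\[
\partial_t\partial_{t'}G(0,0)=2c\,(z\cdot z)(v\cdot v)+(2c-4)(z\cdot v)^2+4\varepsilon\sum z_i^2v_i^2
\]
is nonzero. We have $z\cdot z=-\eta$. Tangency of $v$ to $\Xi$ means
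\[
(c-1)(z\cdot z)(z\cdot v)+\varepsilon\sum z_i^3v_i=0,
\]
so $z\cdot v=O(\eta)$. In the limit $\eta\to0$, the vector $z$ is isotropic, and $v$ is orthogonal but not proportional to $z$. Hence $v\cdot v$ stays away from zero. The derivative equals $-10\eta\,(v\cdot v)+O(\eta^2)$, which is nonzero.
\end{proof}

From now on, fix a small $\eta\notin\QQ$ such that Lemma \ref{points} holds and $F_\tau\in T$. Let $S_0=S_{F_\tau}$. By \eqref{threeconics}, the curve $\{x_0=\kappa x_1x_2x_3\}\subset S_0$ is a union $E_1+E_2+E_3$ of class $3h$, where $p$ maps $E_i$ isomorphically onto $B_i$.

Two conics $B_i$ and $B_j$ meet transversally at the four points with $X_i=X_j$ and $X_l=-(2+\eta)X_i$. By Lemma \ref{points} (1), these points lie outside $\Delta\cup\Xi$. So $E_i^2=-2$ and $E_i\cdot E_j=4$, and the three classes are linearly independent.

\subsection{Periods of the three conics}
Let $\rho_i$ be the period of $E_i$ on the deformation space $M$ of $(S_0,h)$. Then $\rho_1+\rho_2+\rho_3=0$. By the local Torelli theorem, $\rho_1$ and $\rho_2$ are part of a coordinate system on $M$. We pull these functions back to the germ of $T$ at $F_\tau$.

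\begin{lemma}\label{periods}
If $\alpha,\beta$ are holomorphic germs on $(T,F_\tau)$ with $\alpha\rho_1+\beta\rho_2=0$, then $\alpha$ and $\beta$ vanish at $F_\tau$.
\end{lemma}
\begin{proof}
We first show that $\rho_1$ is not identically zero on $T$. Suppose that it is. Then $E_1$ deforms uniquely to $S_F$ for all $F$ near $F_\tau$. Take $F$ diagonal. The involutions which change the signs of $x_0$ and one $x_i$ act on $S_F$ and preserve $E_1$. So they preserve its deformation, whose image in $\PP^2$ is therefore a conic $\sum\beta_iX_i=0$. For the same reason, the six points of tangency of this conic with $\Delta$ stay on the coordinate lines.

By \eqref{diag}, the restriction of $\det q_x$ to $x_3=0$ is the product of $P_{13}X_1+P_{23}X_2$ and
\[
(P_{11}X_1+P_{12}X_2)(P_{12}X_1+P_{22}X_2)-\frac{X_1X_2}{4m_{12}^2}.
\]
There are similar factorizations on the other two lines. The conic $B_1$ passes through the zero of the linear factor on $x_1=0$, and through a zero of the quadratic factor on each of the other lines. By continuity, the deformed conic does the same. So its equation is $\beta_1X_1+P_{12}X_2+P_{13}X_3=0$, where
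\[
4m_{1j}^2(P_{11}-\beta_1)(P_{1j}^2-P_{jj}\beta_1)+\beta_1=0\qquad(j=2,3).
\]
The resultant of these two quadratics in $\beta_1$ is a regular function on the space of invertible symmetric matrices $(m_{ij})$. It vanishes on an analytic open set, hence everywhere.

Now take $m_{ii}=1$, $m_{12}=m_{23}=0$ and $m_{13}=1/2$. The first quadratic has the roots $0$ and $\infty$. The second has neither root, because $P_{11}$, $P_{13}$ and $P_{33}$ are nonzero. This is a contradiction.

The assertion of the lemma does not depend on the choice of $\omega$, so let $\omega$ be the Poincar\'e residue form. The permutations of $x_1,x_2,x_3$ act on the family of surfaces over $T$. They fix $F_\tau$, permute the $E_i$, and multiply $\omega$ by the sign. Let $l$ be the common vanishing order of the $\rho_i$ at $F_\tau$. Their terms of degree $l$ span a nonzero quotient of the irreducible two-dimensional representation of $\mathfrak S_3$. Hence the leading terms of $\rho_1$ and $\rho_2$ are linearly independent, and the lemma follows.
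\end{proof}

\subsection{Smoothing chains of conics}
\begin{proposition}\label{exist}
Let $k=6$, or $k=12n$ with $n\geq1$. For general $F$, the surface $S_F$ has an admissible curve of degree $k$.
\end{proposition}
\begin{proof}
The quartics with this property form a constructible subset of $T$. So it suffices to construct the curve for all $F$ near $F_\tau$ outside a proper analytic subset.

\smallskip
\emph{Step 1: The chains.}
Choose $\zeta$ with $\zeta^2=-(2+\eta)$. For $i<j$, let $o_{ij},o_{ji}\in E_i\cap E_j$ be the two points with $x_i=x_j=1$ and $x_l=\pm\zeta$. Each $E_i$ contains four of these points. In the coordinate $(x_2+\sqrt{-1}\,x_3)/x_1$ on $B_1$, they are $t_\pm$ and $\sqrt{-1}\,t_\pm$, where $t_\pm=1\pm\sqrt{-1}\,\zeta$. In a suitable order, their cross-ratio is
\begin{equation}\label{cross}
\frac{(t_+-t_-)^2}{t_+^2+t_-^2}=\frac{2(2+\eta)}{3+\eta}\notin\QQ.
\end{equation}
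The same holds on $E_2$ and $E_3$ by symmetry.

A word in the letters $1,2,3$ with distinct neighbors defines an unramified map from a chain to $S_0$. A letter $i$ gives a copy of $E_i$, and consecutive letters $i,j$ are glued at $o_{ij}$. For $k=6$ we use the word $123$, which has class $3h$. For $k=12n$ we use the word
\[
(12)^n(13)^n(23)^n,
\]
which has class $6nh$. By Lemma \ref{chain} (1), the map extends over $M$, and hence over the germ of $T$.

Write the periods $r_a$ of the initial segments in the basis $\rho_1,\rho_2$. They form a closed path in $\ZZ^2$, in which the letters $1,2,3$ are the steps $(1,0)$, $(0,1)$, $(-1,-1)$. For the second word, all components $A_a$ are listed below. At the two ends of the chain, the node with period $(0,0)$ is absent.
\[
\begin{array}{c|c|c|c|c|c}
\text{image}&r_{a-1}&r_a&\text{range}&o_{a-1}&o_a\\\hline
E_1&(j,j)&(j+1,j)&0\leq j<n&o_{21}&o_{12}\\
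E_1&(n,n)&(n+1,n)&&o_{21}&o_{13}\\
E_1&(n,j)&(n+1,j)&0<j<n&o_{31}&o_{13}\\\hline
E_2&(j+1,j)&(j+1,j+1)&0\leq j<n&o_{12}&o_{21}\\
E_2&(j,0)&(j,1)&0<j\leq n&o_{32}&o_{23}\\\hline
E_3&(n+1,j+1)&(n,j)&0<j<n&o_{13}&o_{31}\\
E_3&(n+1,1)&(n,0)&&o_{13}&o_{32}\\
E_3&(j+1,1)&(j,0)&0\leq j<n&o_{23}&o_{32}
\end{array}
\]
For both words, the path returns to the origin only at its end. If the $a$-th node is not smoothed over $F$, then $r_a(F)=0$. By Lemma \ref{periods}, this is a proper analytic condition. So, outside a proper analytic subset, we obtain an immersion $\widetilde\nu:\PP^1\lr S_F$.

It satisfies (A1) by Lemma \ref{points} (1). Each point of $D_1+D_2$ maps near one of the $42$ points. By Lemma \ref{points} (2), condition (A2) holds for pairs which map near different ones. This finishes the case $k=6$.

\smallskip
\emph{Step 2: Two copies of $E_i$ separate to first order.}
Let $A_a$ and $A_b$ be distinct copies of $E_i$. By Lemma \ref{chain} (2), the difference of their displacements is, up to a nonzero factor,
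\[
\delta_1\,d\rho_1(\theta)+\delta_2\,d\rho_2(\theta).
\]
Here $\delta=(\delta_1,\delta_2)$ is a pair of meromorphic $1$-forms on $E_i$ with simple poles. Its residues lie in $\ZZ^2$ and are given by
\[
r_a[o_a]-r_{a-1}[o_{a-1}]-r_b[o_b]+r_{b-1}[o_{b-1}].
\]
We claim that $\delta$ has no zero outside the four marked points of $E_i$.

If $A_a$ and $A_b$ belong to the same row of the table, then $\delta$ has exactly two poles, with residues $\pm(r_a-r_b)\neq0$. So it has no zero.

If they belong to different rows, then the residues span $\QQ^2$. There are three cases, each of which can be read from the table.
\begin{itemize}
\item If $o_{a-1}=o_{b-1}$, then $r_a$ and $r_b$ are independent.
\item If $o_a=o_b$, then $r_{a-1}$ and $r_{b-1}$ are independent.
\item Otherwise the four points are distinct, and for one of the two copies the vectors $r_{a-1}$ and $r_a$ are independent.
\end{itemize}
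Suppose that $\delta$ vanishes at an unmarked point. Choose a coordinate $t$ on $E_i$ which puts this point at infinity, and write
\[
\delta=\sum_{l=1}^4 n_l\,\frac{dt}{t-t_l},\qquad n_l\in\ZZ^2.
\]
Then $\sum n_l=0$ and $\sum n_lt_l=0$. So $(t_1,\dots,t_4)$ lies in a two-dimensional subspace which is defined over $\QQ$ and contains $(1,1,1,1)$. After an affine change of $t$, all the $t_l$ are rational. This contradicts \eqref{cross}, and the claim follows.

\smallskip
\emph{Step 3: Condition \textup{(A2)}.}
Let $z\in E_i$ lie over one of the $42$ points. Choose local coordinates $(t,y)$ near $z$ on the fibers of the family over $M$, such that $E_i=\{y=0\}$. The deformations of $A_a$ and $A_b$ are graphs $y=\varphi_a(t,m)$ and $y=\varphi_b(t,m)$, with $m\in M$.

Over $\{\rho_1=\rho_2=0\}$, all three curves $E_j$ deform. By uniqueness, the chain deforms there as a chain of copies of these curves, so the two graphs coincide. Hence
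\[
\varphi_a-\varphi_b=\alpha(t,m)\,\rho_1+\beta(t,m)\,\rho_2
\]
for holomorphic functions $\alpha$ and $\beta$. By Step 2, they do not both vanish at $(z,0)$.

For $F$ near $F_\tau$, each graph meets $p^{-1}(\Delta\cup\Xi)$ transversally at one point near $z$, and this point depends holomorphically on $F$. If the two points agreed for all $F$, we would obtain a relation on $T$ contradicting Lemma \ref{periods}. So they are distinct outside a proper analytic subset.

Their images in $\PP^2$ are then distinct, since $p$ is injective over $\Delta$ and \'etale elsewhere. If $p(z)\in\Delta$, then $\Phi$ is nonzero on this pair because $p(z)\notin\Xi$. If $p(z)\in\Xi$, it is nonzero by Lemma \ref{points} (3). There are finitely many choices of $a$, $b$ and $z$, so (A2) holds outside a proper analytic subset.
\end{proof}

\subsection{Proof of the main result}
\begin{proposition}\label{mainpr}
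Both statements of Theorem \ref{mainthm} hold.
\end{proposition}
\begin{proof}
By Proposition \ref{vsp}, a general (resp. very general) $X$ comes from a general (resp. very general) quartic $F$. Statement (1) follows from Propositions \ref{exist} and \ref{transferpr} with $k=6$, since then $d-11k+1=d-65$.

For very general $F$, Proposition \ref{exist} applies to all degrees $k=12n$ at once. By Proposition \ref{transferpr}, the closure of the union of the curves in statement (2) contains an irreducible surface of degree $264n$ for every $n\geq1$. Hence this closure is $X$.
\end{proof}

\end{document}
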